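\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\ft}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniqueness in blind ptychography from lattice measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a spectrogram determines both the signal and the window if the signal has compact support and the window is band-limited. More precisely, let $f \in L^2(\R^d)$ be supported in a cube of side $c$, let the Fourier transform of $g \in L^2(\R^d)$ be supported in a cube of side $b$, and let both be non-zero. Then the modulus of the short-time Fourier transform $V_gf$ on the lattice $(2b)^{-1}\Z^d \times (2c)^{-1}\Z^d$ determines the pair $(f,g)$ up to scalar factors and a common time-frequency shift. This solves the uniqueness problem of blind ptychography for finite objects and probes formed by a finite aperture, in every dimension. No genericity, randomness, smoothness or prior estimate of the probe is assumed, and the scan step is optimal up to a factor of at most two. We also treat irregular scans, missing low frequencies, pinhole probes and objects on a transparent background.
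\end{abstract}

\section{Introduction}

In phase retrieval one tries to identify a signal from the moduli of linear measurements. Almost all uniqueness theorems take the measurement functionals as given. In an experiment they are produced by an instrument, and they are often as little known as the signal. Ptychography is the main example. A probe $g$ is moved across an object $f$, and at each position $x$ a detector records the far-field intensity. The data are samples of the spectrogram $|V_gf|^2$, where
$$
V_gf(x,\omega) = \int_{\R^d} f(t)\overline{g(t-x)}e^{-2\pi i \omega \cdot t} \, dt
$$
is the short-time Fourier transform. The probe carries the aberrations of the optics, so it is standard practice to reconstruct $f$ and $g$ together \cite{Thibault,Maiden}. This is called \emph{blind ptychography}. Fourier ptychography with an unknown pupil function leads to the same model \cite{Ou}. In this article we ask whether the data really determine both functions.

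Some ambiguities cannot be avoided. Write $T_af = f(\cdot-a)$ and $M_\xi f(t) = e^{2\pi i \xi \cdot t}f(t)$. We call two pairs \emph{equivalent}, and write $(f,g) \sim (\tilde f,\tilde g)$, if
\begin{equation}\label{eq:equiv}
\tilde f = \lambda M_\xi T_a f, \qquad \tilde g = \mu M_\xi T_a g
\end{equation}
for some $a,\xi \in \R^d$ and $\lambda,\mu \in \C$ with $|\lambda\mu|=1$. Equivalent pairs have the same spectrogram. The strongest form of uniqueness that one can hope for is therefore the following.

\begin{definition}
Let $\mathcal{C},\mathcal{W} \subseteq L^2(\R^d)$ and $X \subseteq \R^{2d}$. The triple $(\mathcal{C},\mathcal{W},X)$ has property \textbf{(B)} if for all non-zero $f,\tilde f \in \mathcal{C}$ and all non-zero $g,\tilde g \in \mathcal{W}$,
\[
|V_gf| = |V_{\tilde g}\tilde f| \ \text{ on } X \quad \implies \quad (f,g) \sim (\tilde f,\tilde g). \tag{\textbf{B}}
\]
\end{definition}

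A finite object is modelled by a function with compact support. A probe formed by a lens with a finite aperture is \emph{band-limited}: it lies in $L^2(\R^d)$ and its \emph{spectrum} $\supp \hat g$ is compact. Here $\hat g(\xi) = \ft g(\xi) = \int g(t)e^{-2\pi i \xi \cdot t}\,dt$. With $Q_c = [-\frac c2,\frac c2]^d$, the relevant classes are $L^2(Q_c)$ and
$$
PW_b = \{ g \in L^2(\R^d) : \supp \hat g \subseteq Q_b \}.
$$

\subsection{Previous work}\label{sec:previous}

The results closest to ours fall into four groups.

\begin{enumerate}
\item \label{itm:known} For a \emph{known} window, uniqueness from lattice samples goes back to Grohs and Liehr \cite{GL}.

\begin{theorem}[Grohs--Liehr]\label{thm:GL}
Let $\varphi(t)=e^{-\pi t^2}$ and $\alpha,c>0$. If $f,h \in L^4[-\frac c2,\frac c2]$ satisfy $|V_\varphi f| = |V_\varphi h|$ on $\alpha\Z \times (2c)^{-1}\Z$, then $h$ is a unimodular multiple of $f$.
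\end{theorem}

Their proof applies Shannon's theorem in the frequency variable and then takes a Fourier transform. This turns the data into linear measurements of the products $f(\cdot-s)\overline f$, and a completeness theorem for translates recovers each product. Grohs, Liehr and Shafkulovska \cite{GLS} extended the method to other known windows, among them the band-limited Airy window. Without a restriction on the signal no lattice gives uniqueness \cite{GLbarrier}, although certain other uniformly discrete sets do if the window is a polynomial times a Gaussian \cite{DGLT}.

\item \label{itm:practice} The Fourier transform of a spectrogram is the product of two ambiguity functions, one belonging to the object and one to the probe. Rodenburg and Bates \cite{RB} based an inversion method on this fact, and McCallum and Rodenburg \cite{MR} proposed in 1993 to separate the two factors by blind deconvolution. Iterative algorithms for the joint reconstruction are now routine \cite{Thibault,Maiden}. Their success is empirical.

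\item \label{itm:finite} Rigorous uniqueness theorems for the blind problem exist in finite-dimensional models. Bendory, Edidin and Eldar \cite{BEE} proved that a \emph{generic} pair of vectors is determined up to the natural ambiguities of the discrete model; see \cite{BCE} for the periodic case. Fannjiang and Chen \cite{FC} proved uniqueness with high probability for \emph{random} probes and suitable scans, given a rough prior estimate of the phase of the probe.

\item \label{itm:negative} In general there are ambiguities other than \eqref{eq:equiv}. If the scan positions form a lattice, a periodic factor can be moved from the object to the probe. This is the \emph{raster grid pathology} \cite{Thibault,Fannjiang}. Non-trivial ambiguities are also known in blind frequency-resolved optical gating, where the data have the same form \cite{SST}.
\end{enumerate}

Thus the theorems in \ref{itm:known} need the window, and those in \ref{itm:finite} are finite-dimensional and exclude an exceptional set of pairs. We know of no earlier result that establishes \textbf{(B)} for the continuous model of a finite object and an unknown aperture, even when $X$ is all of $\R^{2d}$.

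\subsection{Contributions}

Our main result establishes \textbf{(B)} for this model, with no exceptional pairs and from lattice samples.

\begin{theorem}\label{thm:intro1}
Let $d \geq 1$ and $b,c>0$. If
$$
X = \frac{1}{2b}\Z^d \times \frac{1}{2c}\Z^d,
$$
then $(L^2(Q_c),PW_b,X)$ has property \textbf{(B)}.
\end{theorem}
\begin{proof}
See Corollary \ref{cor:lattice}.
\end{proof}

The shapes of the object and of the aperture need not be known, only upper bounds for their sizes. In particular, the raster grid pathology cannot occur on this lattice. It does occur once the scan step exceeds $1/b$ (Remark \ref{rem:sharp}).

The proof builds on the method of Grohs and Liehr described above. When the window is unknown, their identity
$$
\ft\big(|V_gf(x,\cdot)|^2\big)(s) = \langle f_s, T_xg_s \rangle, \qquad f_s = f(\cdot-s)\overline f,
$$
has an unknown on each side of the bracket. We apply the completeness of translates twice, first to recover $g_s$ from $f_s$ for lags $s$ of nearly maximal length, and then to recover all $f_s$ from $g_s$. To start this argument we need to know the object near two opposite extreme points of its support. We obtain this information by continuing the data analytically to complex scan positions, at which every band-limited probe looks like a plane wave.

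In transmission experiments a finite specimen usually sits on a transparent background. The background removes most of the ambiguities \eqref{eq:equiv}.

\begin{theorem}\label{thm:intro2}
Let $u \in L^2(Q_c)$ and $g \in PW_b$ be non-zero. Among all such pairs, the diffraction patterns $|V_g(1+u)(x,\cdot)|$, $x \in (2b)^{-1}\Z^d$, determine $u$ and $g$ up to a common translation and a constant phase of $g$.
\end{theorem}
\begin{proof}
See Theorem \ref{thm:background}.
\end{proof}

Irregular scans, missing low frequencies and pinhole probes are treated in Section \ref{sec:lattice}.

\section{Preliminaries}

Section \ref{sec:sets} recalls uniqueness sets, Section \ref{sec:lifting} contains the two facts on which the method of \cite{GL} rests, and Sections \ref{sec:convex} and \ref{sec:subharmonic} provide tools from convexity and potential theory.

A band-limited function is bounded, tends to zero at infinity, and extends to an entire function on $\C^d$. If it is non-zero, its zeros in $\R^d$ form a null set. These facts apply in particular to $\hat f$ when $f \in L^2(\R^d)$ has compact support. We call a pair $(f,g)$ \emph{admissible} if $f,g \in L^2(\R^d)$ are non-zero, $f$ has compact support and $g$ is band-limited. A pair equivalent to an admissible pair is admissible.

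\subsection{Uniqueness sets}\label{sec:sets}

A set $\Lambda \subseteq \R^d$ is a \emph{uniqueness set} for $PW_b$ if no non-zero element of $PW_b$ vanishes on $\Lambda$. Translates of uniqueness sets are uniqueness sets, and so are all sets of positive measure.

\begin{lemma}\label{lma:shannon}
If $0<\alpha \leq 1/b$, then $\alpha\Z^d$ is a uniqueness set for $PW_b$. If $\alpha<1/b$, it remains one after finitely many points are removed.
\end{lemma}
\begin{proof}
Up to a constant factor, the values of $u \in PW_b$ on $\alpha\Z^d$ are the Fourier coefficients of $\hat u$ on the cube $Q_{1/\alpha} \supseteq Q_b$. This gives the first claim. In the second case $\hat u$ agrees on $Q_{1/\alpha}$ with a trigonometric polynomial, which vanishes on $Q_{1/\alpha} \setminus Q_b$ and hence everywhere.
\end{proof}

\subsection{Lifting and completeness of translates}\label{sec:lifting}

For a function $f$ and a \emph{lag} $s \in \R^d$ put
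$$
f_s = (T_sf)\overline f,
$$
and write $\langle u,v \rangle = \int u \overline v$. If $(f,g)$ is admissible, then $f_s \in L^1(\R^d)$ has compact support and $g_s \in L^1(\R^d) \cap L^\infty(\R^d)$. The following identity is the starting point of \cite{GL}.

\begin{lemma}\label{lma:lifting}
If $(f,g)$ is admissible, then for all $x,s \in \R^d$,
$$
\ft\big(|V_gf(x,\cdot)|^2\big)(s) = \langle f_s,T_xg_s \rangle.
$$
\end{lemma}
\begin{proof}
Let $p = f\,\overline{T_xg} \in L^2(\R^d)$, so that $V_gf(x,\cdot) = \hat p$. By Plancherel's theorem the left-hand side equals $\langle T_sp,p \rangle$, which is the right-hand side.
\end{proof}

The next lemma says that the translates of a non-zero integrable function are complete on every compact set. We will use it in both directions.

\begin{lemma}\label{lma:complete}
Let $u \in L^1(\R^d)$ have compact support and let $v \in L^1(\R^d) \cap L^\infty(\R^d)$. If $\langle u,T_xv \rangle = 0$ for all $x \in \R^d$, then $u=0$ or $v=0$.
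\end{lemma}
\begin{proof}
A Fourier transform in $x$ gives $\hat u \, \overline{\hat v}=0$. If $u \neq 0$, then the real-analytic function $\hat u$ is non-zero almost everywhere, so $\hat v=0$.
\end{proof}

\subsection{Convex hulls of supports}\label{sec:convex}

We need the theorem of supports \cite[Theorem 4.3.3]{Hormander}.

\begin{theorem}[Titchmarsh--Lions]\label{thm:lions}
If $u,v \in L^1(\R^d)$ are non-zero and have compact support, then $\conv\supp(u*v) = \conv\supp u + \conv\supp v$.
\end{theorem}

\begin{lemma}\label{lma:hull}
Let $(f,g)$ be admissible, $K = \conv\supp f$ and $\Omega = \conv\supp\hat g$. For all $x,\omega \in \R^d$, the functions $|V_gf(x,\cdot)|^2$ and $|V_gf(\cdot,\omega)|^2$ are band-limited. The convex hulls of their spectra are $K-K$ and $\Omega-\Omega$, respectively.
\end{lemma}
\begin{proof}
The function $V_gf(x,\cdot)$ is the Fourier transform of $f\,\overline{T_xg}$, which has the same support as $f$ because $g \neq 0$ almost everywhere. By Plancherel's theorem,
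\begin{equation}\label{eq:fourierside}
V_gf(x,\omega) = \int_{\R^d} \hat f(\omega+\xi)\overline{\hat g(\xi)} e^{2\pi i x \cdot \xi} \, d\xi,
\end{equation}
and $\hat f(\omega+\cdot)\overline{\hat g}$ has the same support as $\hat g$. So each of the two squared moduli has as its Fourier transform the convolution of a compactly supported $L^2$-function with its conjugate reflection. Now apply Theorem \ref{thm:lions}.
\end{proof}

For a compact convex set $C \subseteq \R^d$ let $H_C(\theta) = \max_{\xi \in C} \xi \cdot \theta$. If the maximum is attained at only one point, we denote this point by $e_C(\theta)$. For $\theta \neq 0$ this happens exactly when $H_C$ is differentiable at $\theta$, and then $\nabla H_C(\theta) = e_C(\theta)$ \cite[Corollary 1.7.3]{Schneider}. If $C$ is the convex hull of a compact set, then $e_C(\theta)$ belongs to that set.

We call $\theta \neq 0$ \emph{regular} for $C$ if both $e_C(\theta)$ and $e_C(-\theta)$ exist. Convex functions are differentiable almost everywhere, so almost every $\theta$ is regular. For regular $\theta$,
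\begin{equation}\label{eq:difference}
e_{C-C}(\theta) = e_C(\theta)-e_C(-\theta).
\end{equation}

\subsection{A gradient estimate}\label{sec:subharmonic}

We write $B_R(z)$ for the ball with centre $z$ and radius $R$ in $\C^d \simeq \R^{2d}$, and $|B_R|$ for its volume. The following estimate is standard.

\begin{lemma}\label{lma:gradient}
If $u \not\equiv -\infty$ is subharmonic on $\R^{2d}$, then $u \in W^{1,1}_{\mathrm{loc}}$ and
$$
\int_{B_{R/2}(z)} |\nabla u| \leq \frac{C}{R} \int_{B_R(z)} |u|,
$$
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
By scaling assume $R=1$ and $z=0$. Testing the positive measure $\Delta u$ against a cut-off function shows that its mass on $B_{3/4}(0)$ is at most $C\|u\|_{L^1(B_1(0))}$. Let $w$ be the potential of the restriction of $\Delta u$ to $B_{3/4}(0)$. The fundamental solution and its gradient are locally integrable, so $\|w\|_{W^{1,1}(B_1(0))} \leq C\|u\|_{L^1(B_1(0))}$. The difference $u-w$ is harmonic in $B_{3/4}(0)$, and the interior gradient estimate applies to it.
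\end{proof}

\section{Main results}

Section \ref{sec:plane} shows that band-limited functions resemble plane waves at suitable complex points. Section \ref{sec:full} uses this to prove uniqueness from the complete spectrogram. Sampled data are treated in Section \ref{sec:lattice}, and objects on a background in Section \ref{sec:background}.

\subsection{Band-limited functions at complex points}\label{sec:plane}

Far from $\R^d$ in an imaginary direction, a band-limited function should be governed by one extreme point of its spectrum. For the logarithm of the modulus, statements of this kind are classical; see \cite{HS}. We need a version for the functions themselves, valid for several functions at the same points and with no regularity at the edge of the spectrum.

\begin{lemma}\label{lma:plane}
Let $N \geq 2$, let $g_1,\dots,g_N$ be non-zero band-limited functions, and put $\Omega_j = \conv\supp\hat g_j$. Suppose that $\theta \neq 0$ and that $\xi_j = e_{\Omega_j}(\theta)$ exists for every $j$. Then there are points $z_n \in \C^d$ and non-zero numbers $\lambda_{j,n}$ such that for every $j$,
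$$
\frac{g_j(z_n+\zeta)}{\lambda_{j,n}} \longrightarrow e^{2\pi i \xi_j \cdot \zeta} \qquad (n \to \infty),
$$
locally uniformly in $\zeta \in \C^d$.
\end{lemma}
\begin{proof}
After multiplying $g_j$ by $e^{-2\pi i \xi_j \cdot z}$ and by a constant, we may assume that $\xi_j=0$ and $\|\hat g_j\|_1 \leq 1$. Then $u_j = \log|g_j|$ is subharmonic on $\C^d$, and
\begin{equation}\label{eq:upper}
u_j(z) \leq 2\pi H_{\Omega_j}(-\im z), \qquad H_{\Omega_j}(\theta)=0, \qquad \nabla H_{\Omega_j}(\theta)=0.
\end{equation}
Fix $n \in \N$ and put $\varepsilon = n^{-2d-2}$. Choose $r>0$ such that $2\pi H_{\Omega_j}(\theta+v) \leq \varepsilon r$ for all $j$ and all $|v| \leq r$. Below, $C$ denotes constants that depend only on $d$ and $N$.

\emph{Step 1: a point where no $g_j$ is too small.} Let $\Pi = g_1 \cdots g_N$ and $\Pi_\tau(x) = \Pi(x-i\tau\theta)$ for $x \in \R^d$ and $\tau>0$. By Theorem \ref{thm:lions}, the maximum of $\xi \cdot \theta$ on $\supp \hat\Pi$ is $0$. Hence there is $c_0>0$, independent of $\tau$, with
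$$
\|\Pi_\tau\|_2^2 = \int_{\R^d} |\hat\Pi(\xi)|^2 e^{4\pi\tau \xi \cdot \theta} \, d\xi \geq c_0 e^{-\varepsilon r\tau/2}.
$$
Since $\xi \cdot \theta \leq 0$ on $\Omega_j$, the function $g_j(\cdot-i\tau\theta)$ is bounded by $1$ on $\R^d$ and has $L^2$-norm at most $\|g_j\|_2$. Thus $\|\Pi_\tau\|_1 \leq \|g_1\|_2\|g_2\|_2$. From $\|\Pi_\tau\|_2^2 \leq \|\Pi_\tau\|_1\|\Pi_\tau\|_\infty$ we conclude that for every large $\tau$ there is a point $z^0 \in \R^d-i\tau\theta$ with $|\Pi(z^0)| \geq e^{-\varepsilon r\tau}$. Fix such a $\tau$ with $R \coloneqq r\tau \geq 4n$. All the numbers $u_j(z^0)$ are non-positive, so each of them is at least $-\varepsilon R$.

\emph{Step 2: a ball on which all $u_j$ are nearly constant.} By \eqref{eq:upper} and the choice of $r$, we have $u_j \leq \varepsilon R$ on $B_R(z^0)$. By the sub-mean value inequality, the mean of $u_j$ over this ball is at least $-\varepsilon R$. So the mean of $|u_j| = 2u_j^+-u_j$ is at most $3\varepsilon R$. With $\phi = \sum_j |\nabla u_j|$, Lemma \ref{lma:gradient} and Fubini's theorem give
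$$
\int_{B_{R/4}(z^0)} \Big( \int_{B_n(z)} \phi \Big) dz \leq |B_n| \int_{B_{R/2}(z^0)} \phi \leq C\varepsilon n^{2d}R^{2d}.
$$
Hence there is a point $z_n$ with $\int_{B_n(z_n)} \phi \leq C\varepsilon n^{2d} = Cn^{-2}$. Let $m_{j,n}$ be the mean of $u_j$ over $B_n(z_n)$. Poincar\'e's inequality yields
\begin{equation}\label{eq:L1}
\int_{B_n(0)} |u_j(z_n+\zeta)-m_{j,n}| \, d\zeta \leq \frac{C}{n}.
\end{equation}

\emph{Step 3: passage to the limit.} Put $E_{j,n}(\zeta) = e^{-m_{j,n}}g_j(z_n+\zeta)$. By \eqref{eq:L1} and the sub-mean value inequality on balls of radius one, $|E_{j,n}| \leq e^{C/n}$ on $B_{n-1}(0)$. By Montel's theorem we may pass to a subsequence along which $E_{j,n}$ converges locally uniformly for every $j$. The limits are bounded entire functions, hence constants, and by \eqref{eq:L1} they have modulus one. We absorb them into $\lambda_{j,n}$.
\end{proof}

\subsection{Complete spectrograms}\label{sec:full}

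For two admissible pairs $(f,g)$ and $(\tilde f,\tilde g)$ we write $F = \ft f$ and $\tilde F = \ft\tilde f$. We denote by $K,\tilde K$ the convex hulls of the supports of $f,\tilde f$, and by $\Omega,\tilde\Omega$ those of the spectra of $g,\tilde g$. The first lemma eliminates the probes.

\begin{lemma}\label{lma:periodic}
Let $(f,g)$ and $(\tilde f,\tilde g)$ be admissible, with $|V_gf| = |V_{\tilde g}\tilde f|$ on $\R^{2d}$. After $(\tilde f,\tilde g)$ is replaced by an equivalent pair, the almost everywhere defined function $\tilde F/F$ is periodic with respect to a lattice of rank $d$.
\end{lemma}
\begin{proof}
\emph{Step 1: a relation between $F$ and $\tilde F$.} Let $g^*(z) = \overline{g(\bar z)}$ be the entire extension of $\overline g$. Its spectrum is $-\supp\hat g$. For $\omega \in \R^d$, the function $x \mapsto |V_gf(-x,\omega)|^2$ has the entire extension
$$
S(z,\omega) = \int_{\R^d} f(t)g^*(t+z)e^{-2\pi i \omega \cdot t} \, dt \ \int_{\R^d} \overline{f(t)}\,g(t+z)e^{2\pi i \omega \cdot t} \, dt.
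$$
By the identity theorem, the same formula with $\tilde f,\tilde g$ defines the same function $S$.

Let $\theta$ be regular for $\Omega$ and $\tilde\Omega$, and put $\xi_\pm = e_\Omega(\pm\theta)$ and $\tilde\xi_\pm = e_{\tilde\Omega}(\pm\theta)$. We apply Lemma \ref{lma:plane} to the four functions $g,g^*,\tilde g,\tilde g^*$. The corresponding extreme points are $\xi_+,-\xi_-,\tilde\xi_+,-\tilde\xi_-$. Since $f$ and $\tilde f$ are integrable and have compact support, we obtain points $z_n$ and non-zero numbers $\rho_n,\tilde\rho_n$ such that for every $\omega \in \R^d$,
$$
\frac{S(z_n,\omega)}{\rho_n} \to F(\omega+\xi_-)\overline{F(\omega+\xi_+)}, \qquad
\frac{S(z_n,\omega)}{\tilde\rho_n} \to \tilde F(\omega+\tilde\xi_-)\overline{\tilde F(\omega+\tilde\xi_+)}.
$$
Both limits are non-zero for almost every $\omega$. Hence $\tilde\rho_n/\rho_n$ converges to a number $c(\theta) \neq 0$, and the two limits differ by this factor.

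By Lemma \ref{lma:hull} we have $\Omega-\Omega = \tilde\Omega-\tilde\Omega$. So by \eqref{eq:difference} we may define
$$
\beta(\theta) = \xi_+-\xi_- = \tilde\xi_+-\tilde\xi_-, \qquad \sigma(\theta) = \tilde\xi_+-\xi_+ = \tilde\xi_--\xi_-.
$$
Omitting the argument $\theta$, we have shown that
\begin{equation}\label{eq:edge}
F(\omega)\overline{F(\omega+\beta)} = c\,\tilde F(\omega+\sigma)\overline{\tilde F(\omega+\sigma+\beta)}, \qquad \omega \in \R^d.
\end{equation}

\emph{Step 2: $\sigma$ does not depend on $\theta$.} Consider two regular directions, with data $\beta_j,\sigma_j,c_j$ for $j=1,2$. Put
$$
P(\omega) = |F(\omega)F(\omega+\beta_1)F(\omega+\beta_2)F(\omega+\beta_1+\beta_2)|,
$$
and define $\tilde P$ from $\tilde F$ in the same way. Multiplying \eqref{eq:edge} for the first direction at the points $\omega$ and $\omega+\beta_2$ gives $P(\omega) = |c_1|^2\tilde P(\omega+\sigma_1)$. In the same way, $P(\omega) = |c_2|^2\tilde P(\omega+\sigma_2)$. Therefore
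$$
\tilde P\big(\omega+k(\sigma_1-\sigma_2)\big) = |c_2/c_1|^{2k}\tilde P(\omega), \qquad k \in \Z.
$$
Choose $\omega$ with $\tilde P(\omega)>0$. The right-hand side cannot tend to zero both as $k \to +\infty$ and as $k \to -\infty$. Since $\tilde P$ tends to zero at infinity, it follows that $\sigma_1=\sigma_2$. After replacing $(\tilde f,\tilde g)$ by $(M_{-\sigma}\tilde f,M_{-\sigma}\tilde g)$, relation \eqref{eq:edge} holds with $\sigma=0$ for every regular $\theta$.

\emph{Step 3: periodicity.} The vectors $\beta(\theta)$ span $\R^d$. Indeed, suppose that they are all orthogonal to some $v \neq 0$, and take regular directions $\theta_n \to v$. Then
$$
H_{\Omega-\Omega}(\theta_n) = \beta(\theta_n) \cdot (\theta_n-v) \to 0,
$$
so $H_{\Omega-\Omega}(v)=0$. This is impossible, because $\Omega$ has positive measure.

Choose a basis $\beta_1,\dots,\beta_d$ among these vectors, with constants $c_1,\dots,c_d$, and put $G = \tilde F/F$. By \eqref{eq:edge} we have $G(\omega)\overline{G(\omega+\beta_j)} = 1/c_j$ almost everywhere. Using this at $\omega$ and at $\omega+\beta_j$ gives
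$$
G(\omega+2\beta_j) = \frac{c_j}{\overline{c_j}}\,G(\omega).
$$
Choose $a \in \R^d$ with $e^{4\pi i a \cdot \beta_j} = c_j/\overline{c_j}$ for all $j$. Passing to $(T_a\tilde f,T_a\tilde g)$ multiplies $G$ by $e^{-2\pi i a \cdot \omega}$ and makes it periodic with respect to $2\beta_1\Z+\dots+2\beta_d\Z$.
\end{proof}

Periodicity of $\tilde F/F$ forces the two objects to agree near their edges. The proof uses bracket products, a standard device in the theory of shift-invariant spaces \cite{BDR}.

\begin{lemma}\label{lma:edges}
Let $f,\tilde f \in L^2(\R^d)$ be non-zero and compactly supported. Suppose that $K-K = \tilde K-\tilde K$ and that $\tilde F/F$ is periodic with respect to a lattice $\Gamma$ of rank $d$. Then there are $a \in \R^d$, $\kappa \neq 0$ and a set $E \subseteq \R^d$ of positive measure such that
$$
f_s \neq 0 \quad \text{and} \quad (T_a\tilde f)_s = \kappa f_s \qquad \text{for all } s \in E.
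$$
\end{lemma}
\begin{proof}
The periodic functions
$$
p(\omega) = \sum_{\gamma \in \Gamma} \tilde F(\omega+\gamma)\overline{F(\omega+\gamma)}, \qquad q(\omega) = \sum_{\gamma \in \Gamma} |F(\omega+\gamma)|^2
$$
belong to $L^1(\R^d/\Gamma)$. Up to a constant factor, their Fourier coefficients are the numbers $\langle \tilde f,T_kf \rangle$ and $\langle f,T_kf \rangle$, where $k$ runs through the dual lattice. Only finitely many of these are non-zero, so $p$ and $q$ are trigonometric polynomials. Periodicity of $\tilde F/F$ gives $q\tilde F = pF$. As $q \neq 0$, also $p \neq 0$. An inverse Fourier transform yields
$$
\Phi \coloneqq \sum_{k \in I} q_kT_k\tilde f = \sum_{l \in J} p_lT_lf,
$$
where $I,J \subseteq \R^d$ are finite and non-empty and all coefficients are non-zero.

Choose $\theta$ regular for $K$ and $\tilde K$ such that the numbers $k \cdot \theta$, $k \in I \cup J$, are distinct. Let $\delta>0$ be smaller than all gaps between these numbers. Let $k_+ \in I$ and $l_+ \in J$ be the elements whose scalar product with $\theta$ is largest. On the half-space $\{ t \cdot \theta > H_{\tilde K}(\theta)+k_+ \cdot \theta-\delta \}$ only the term $k_+$ of the first sum is present. Hence $t \cdot \theta$ attains its maximum over $\supp\Phi$ at the single point $e_{\tilde K}(\theta)+k_+$. By the same argument for the second sum, this point equals $e_K(\theta)+l_+$, and the two half-spaces coincide. With $a_+ = k_+-l_+ = e_K(\theta)-e_{\tilde K}(\theta)$ and $m_+ = H_K(\theta)$, we obtain a constant $c_+ \neq 0$ such that
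$$
T_{a_+}\tilde f = c_+f \quad \text{on } \{ t \cdot \theta > m_+-\delta \}.
$$
The same reasoning applies to $-\theta$. With $a_- = e_K(-\theta)-e_{\tilde K}(-\theta)$ and $m_- = -H_K(-\theta)$, it gives $c_- \neq 0$ such that
$$
T_{a_-}\tilde f = c_-f \quad \text{on } \{ t \cdot \theta < m_-+\delta \}.
$$
By \eqref{eq:difference} and the assumption on $K-K$, we have $a_+=a_- \eqqcolon a$. In particular, both $f$ and $T_a\tilde f$ vanish outside the strip $\{ m_- \leq t \cdot \theta \leq m_+ \}$.

Let $U = \{ s : s \cdot \theta > m_+-m_--\delta \}$. If $s \in U$ and both $t$ and $t-s$ lie in the strip, then $t \cdot \theta > m_+-\delta$ and $(t-s) \cdot \theta < m_-+\delta$. Consequently $(T_a\tilde f)_s = c_-\overline{c_+}f_s$ for all $s \in U$. Finally,
$$
\int_U \|f_s\|_1 \, ds \geq \int_{t \cdot \theta > m_+-\delta/2} |f(t)| \, dt \ \int_{t \cdot \theta < m_-+\delta/2} |f(t)| \, dt > 0,
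$$
so $E = \{ s \in U : f_s \neq 0 \}$ has positive measure.
\end{proof}

We can now apply the method of \cite{GL}, once for the probe and once for the object.

\begin{theorem}\label{thm:full}
If $(f,g)$ and $(\tilde f,\tilde g)$ are admissible and $|V_gf| = |V_{\tilde g}\tilde f|$ on $\R^{2d}$, then $(f,g) \sim (\tilde f,\tilde g)$.
\end{theorem}
\begin{proof}
We are free to replace $(\tilde f,\tilde g)$ by an equivalent pair. By Lemma \ref{lma:hull} we have $K-K = \tilde K-\tilde K$. By Lemmas \ref{lma:periodic} and \ref{lma:edges} we may therefore assume that
$$
\tilde f_s = \kappa f_s \neq 0 \qquad \text{for all } s \in E,
$$
where $E$ has positive measure. Lemma \ref{lma:lifting} gives
\begin{equation}\label{eq:bilinear}
\langle f_s,T_xg_s \rangle = \langle \tilde f_s,T_x\tilde g_s \rangle, \qquad x,s \in \R^d.
\end{equation}

For $s \in E$ this says that $\langle f_s,T_x(g_s-\overline\kappa\tilde g_s) \rangle = 0$ for all $x$. Lemma \ref{lma:complete} yields $g_s = \overline\kappa\tilde g_s$, that is,
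$$
g(t-s)\overline{g(t)} = \overline\kappa\,\tilde g(t-s)\overline{\tilde g(t)}, \qquad t \in \R^d, \ s \in E.
$$
Fix $t$ with $g(t) \neq 0$. Both sides are real-analytic in $s$, so the identity holds for all $s \in \R^d$. Hence $\tilde g = \mu g$ for some $\mu \neq 0$.

Now \eqref{eq:bilinear} reads $\langle f_s-|\mu|^2\tilde f_s,T_xg_s \rangle = 0$ for all $x$ and $s$. Each $g_s$ is a product of two non-zero real-analytic functions, so $g_s \neq 0$. By Lemma \ref{lma:complete}, $f_s = |\mu|^2\tilde f_s$ for every $s$. By Fubini's theorem,
$$
f(t')\overline{f(t)} = |\mu|^2\tilde f(t')\overline{\tilde f(t)} \qquad \text{for almost all } (t,t') \in \R^{2d}.
$$
Therefore $\tilde f = \lambda f$ with $|\lambda\mu|=1$.
\end{proof}

\subsection{Sampled spectrograms}\label{sec:lattice}

The spectrogram of an admissible pair is band-limited in both variables, so Theorem \ref{thm:full} extends to samples. The detector grid may change from one scan position to the next.

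\begin{theorem}\label{thm:sampled}
Let $A$ be a uniqueness set for $PW_{2b}$. For each $x \in A$ let $\Lambda^x$ be a uniqueness set for $PW_{2c}$, and put
$$
X = \{ (x,\omega) : x \in A, \ \omega \in \Lambda^x \}.
$$
Then $(L^2(Q_c),PW_b,X)$ has property \textbf{(B)}.
\end{theorem}
\begin{proof}
Let $D = |V_gf|^2-|V_{\tilde g}\tilde f|^2$ vanish on $X$. By Lemma \ref{lma:hull}, $D(x,\cdot) \in PW_{2c}$ and $D(\cdot,\omega) \in PW_{2b}$ for all $x$ and $\omega$. The first fact shows that $D$ vanishes on $A \times \R^d$, and the second then shows that $D=0$. Now apply Theorem \ref{thm:full}.
\end{proof}

Together with Lemma \ref{lma:shannon} this gives the main result. Its second part covers a detector whose centre is covered by a beam stop.

\begin{corollary}\label{cor:lattice}
If $0<\alpha \leq \frac{1}{2b}$ and $0<\alpha' \leq \frac{1}{2c}$, then $(L^2(Q_c),PW_b,\alpha\Z^d \times \alpha'\Z^d)$ has property \textbf{(B)}. If $\alpha'<\frac{1}{2c}$, this remains true when finitely many frequencies are discarded at each scan position.
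\end{corollary}

\begin{remark}[On the scan step]\label{rem:sharp}
Let $\alpha>1/b$ and $m(t) = 2+e^{2\pi i t_1/\alpha}$. Choose $g_0 \neq 0$ such that $g_0$ and $e^{2\pi i t_1/\alpha}g_0$ both lie in $PW_b$, and let $0 \neq f \in L^2(Q_c)$. Since $m$ is $\alpha\Z^d$-periodic,
$$
V_{mg_0}f = V_{g_0}(\overline mf) \quad \text{on } \alpha\Z^d \times \R^d.
$$
The pairs $(f,mg_0)$ and $(\overline mf,g_0)$ are not equivalent, because the spectra of the two probes have different widths in the first coordinate. This is the raster grid pathology of \cite{Thibault,Fannjiang}. It shows that the bound on $\alpha$ in Corollary \ref{cor:lattice} cannot be improved by more than a factor of two.

The same example works for every $\alpha>0$ if $g_0$ is a Gaussian. So Theorem \ref{thm:GL} has no blind counterpart for any class of windows that contains the Gaussian and its products with trigonometric polynomials.
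\end{remark}

A probe can also be formed without a lens, by a pinhole at a known distance from the object. In the Fresnel approximation it is then the product of a known chirp and an unknown band-limited function.

\begin{proposition}
Let $\varrho \in \R$, $\chi(t) = e^{\pi i \varrho|t|^2}$ and $\mathcal{W} = \{ \chi g : g \in PW_b \}$. If $X$ is as in Theorem \ref{thm:sampled}, then $(L^2(Q_c),\mathcal{W},X)$ has property \textbf{(B)}.
\end{proposition}
\begin{proof}
Expanding $|t-x|^2$ gives $|V_{\chi g}f(x,\omega)| = |V_g(\overline\chi f)(x,\omega-\varrho x)|$. The sets $\Lambda^x-\varrho x$ are uniqueness sets for $PW_{2c}$, so Theorem \ref{thm:sampled} determines $(\overline\chi f,g)$ up to equivalence. The operator $\chi M_\xi T_a \overline\chi$ is a unimodular multiple of $M_{\xi+\varrho a}T_a$. Hence $(f,\chi g)$ is determined up to equivalence as well.
\end{proof}

\subsection{Objects on a transparent background}\label{sec:background}

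Let $u \in L^2(Q_c)$ and $g \in PW_b$. We define $V_g(1+u)(x,\cdot)$ as the Fourier transform of the $L^2$-function $(1+u)\overline{T_xg}$. Then
\begin{equation}\label{eq:background}
V_g(1+u)(x,\omega) = e^{-2\pi i x \cdot \omega}\,\overline{\hat g(-\omega)}+V_gu(x,\omega)
\end{equation}
for almost every $\omega$.

\begin{theorem}\label{thm:background}
Let $u,\tilde u \in L^2(Q_c)$ and $g,\tilde g \in PW_b$ be non-zero. Suppose that
$$
|V_g(1+u)(x,\cdot)| = |V_{\tilde g}(1+\tilde u)(x,\cdot)| \quad \text{almost everywhere}
$$
for every $x \in (2b)^{-1}\Z^d$. Then $\tilde u = T_au$ and $\tilde g = \mu T_ag$ for some $a \in \R^d$ and $|\mu|=1$.
\end{theorem}
\begin{proof}
For $\omega$ outside a null set, the hypothesis and \eqref{eq:background} hold at all lattice points $x$ simultaneously. If $\omega \notin Q_b$, the first term in \eqref{eq:background} vanishes for both probes. Sets of positive measure are uniqueness sets, so Theorem \ref{thm:sampled} gives
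$$
\tilde u = \lambda M_\xi T_au, \qquad \tilde g = \mu M_\xi T_ag, \qquad |\lambda\mu|=1.
$$
Letting $|x| \to \infty$ in \eqref{eq:background} shows that $|\hat g| = |\ft\tilde g| = |\mu|\,|\hat g(\cdot-\xi)|$ almost everywhere. Since $\hat g$ has compact support, $\xi=0$ and $|\mu|=|\lambda|=1$.

It remains to show that $\lambda=1$. The hypothesis now says that $|V_g(1+\lambda u)| = |V_g(1+u)|$. By \eqref{eq:background} this means that for almost every $\omega$, the real part of
$$
R_\omega(x) = (\lambda-1)\,\hat g(-\omega)\,e^{2\pi i x \cdot \omega}\,V_gu(x,\omega)
$$
vanishes on $(2b)^{-1}\Z^d$. Suppose that $\lambda \neq 1$, and consider such a point $\omega \in Q_b$ with $\hat g(-\omega) \neq 0$. By \eqref{eq:fourierside}, the spectrum of $R_\omega$ is $\omega+\supp\hat g \subseteq Q_{2b}$. Lemma \ref{lma:shannon} gives $\re R_\omega=0$ on $\R^d$. Hence the spectrum of $R_\omega$ is symmetric about the origin, that is, $\supp\hat g$ is symmetric about $-\omega$. This holds for all $\omega$ in a set of positive measure, but a non-empty compact set has at most one centre of symmetry. So $\lambda=1$.
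\end{proof}

\section{Concluding remarks}

We close with comments on the hypotheses and on what remains open.

\begin{enumerate}
\item Neither support assumption in Theorem \ref{thm:full} can simply be dropped. Let $g$ have compact support, and let $f=f^{(1)}+f^{(2)}$ consist of two non-zero compactly supported pieces whose distance exceeds the diameter of $\supp g$. Then all the objects $f^{(1)}+e^{i\vartheta}f^{(2)}$ have the same spectrogram. Taking Fourier transforms gives an example in which both functions are band-limited. It also matters that the object is a function. For a point mass at the origin the data reduce to $|g|$, which does not determine $g$.

\item The spectrogram of an admissible pair is real-analytic on $\R^{2d}$. So Theorem \ref{thm:full} holds with $\R^{2d}$ replaced by any subset of positive measure, for instance a bounded range of scan positions and frequencies.

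\item Using the edge of an autocorrelation as a built-in reference is an old idea in Fourier phase retrieval \cite{Fienup}. There the shape of the support supplies the reference. In our proof, Lemma \ref{lma:plane} supplies it for every shape, and for objects and apertures that may vanish to infinite order or oscillate at their edges. The price is an analytic continuation, and the proof gives no stability estimate.

\item We do not know whether \textbf{(B)} holds for scan steps $\alpha$ with $\frac{1}{2b} < \alpha \leq \frac1b$, the range between Corollary \ref{cor:lattice} and Remark \ref{rem:sharp}. Our argument also does not cover partially coherent probes, for which the data are sums of spectrograms with several unknown windows.
\end{enumerate}

\end{document}
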